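\documentclass[oneside]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathcal{E}}
\newcommand{\yb}{\overline{y}}

\begin{document}

\title[The Calder\'on-Zygmund Criterion on Nested Fractals]{A Short Proof of the
Calder\'on-Zygmund Criterion on Nested Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Rogers that size bounds for
a kernel and its Laplacian on a nested fractal imply the Calder\'on-Zygmund
smoothness condition. The proof inserts one test function, a truncation of the
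kernel itself, into the definition of the resistance metric. It gives the full
Lipschitz estimate on post-critically finite fractals with a regular Dirichlet
form, on their infinite blow-ups, and on products of these spaces.
\end{abstract}

\maketitle

\section{Introduction}

On Euclidean space the smoothness condition of Calder\'on-Zygmund theory is
usually checked by bounding the gradient of the kernel (see \cite{Ste93}). On a
self-similar fractal \cite{Kig01,Lin90,Str06} the available derivative is the
Laplacian. Ionescu and Rogers \cite{IR} showed that a bound on the Laplacian of
the kernel is enough. They applied this criterion to purely imaginary Riesz and
Bessel potentials and, with Strichartz \cite{IRS}, to pseudo-differential
operators of order zero. Our purpose is to give an elementary proof of the
criterion, in the following form. Here $R$ is the resistance metric, $d$ is the
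dimension in that metric, and $\mu$ is the corresponding self-similar measure.

\begin{thm}\label{thm:main}
Let $K$ be a nested fractal or, more generally, a post-critically finite
fractal with a regular self-similar Dirichlet form, and let $X$ be $K$ or an
infinite blow-up of $K$. Let $T$ be a bounded operator on $L^2(\mu)$ such that
\begin{equation}\label{eq:rep}
  Tu(x)=\int_X k(x,y)u(y)\,d\mu(y)
  \qquad(u\in L^2(\mu),\ \text{a.e. }x\notin\supp u).
\end{equation}
Assume that each $k(x,\cdot)$ has a continuous Laplacian away from $x$, and that
\begin{equation}\label{eq:hyp}
  |k(x,y)|\lesssim R(x,y)^{-d},\qquad
  |\Delta_2k(x,y)|\lesssim R(x,y)^{-2d-1}.
\end{equation}
Then $T$ is a Calder\'on-Zygmund operator, with modulus of continuity
$\eta(t)=t$.
\end{thm}

We obtain this from Theorem~\ref{thm:kernel} below; together the two statements
contain Theorems 1.1 and 3.2 of \cite{IR}. The idea is as follows. Put
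$f=k(x,\cdot)$, and suppose that $f$ is real and $\delta=f(y)-f(\yb)>0$. Cut off
the values of $f-f(\yb)$ at $0$ and at $\delta$. The resulting function $v$
still changes by $\delta$ between $y$ and $\yb$, so
$\delta^2\le R(y,\yb)\E(v)$ by the definition of $R$. On the other hand
$\E(v)\le\E(f,v)$, which is $O(\delta)$ by the definition of $\Delta f$.
Cancelling one factor of $\delta$ leaves a Lipschitz bound.
Section~\ref{sec:background} fixes notation, Section~\ref{sec:CZ} carries out
this argument on cells that avoid $x$, and Section~\ref{sec:products} treats
products.

The proof in \cite{IR} splits $f$ on a cell into a harmonic function and a Green
potential. It then quotes three results of Kigami
\cite[Theorem 4.5, Corollary 4.6, Theorem A.1]{Kig03}: Lipschitz continuity of
the Green function, Lipschitz continuity of harmonic functions, and the
comparison of the intrinsic resistance of a cell with the ambient one. It also
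places $y$ and $\yb$ in a common cell, so that points on opposite sides of a
junction call for a further argument. Sharp regularity estimates for harmonic
functions have since been proved by Kajino and Shimizu \cite{KS} and by Gao and
Yang \cite{GY}, using the potential theory of resistance forms, and by Gao and
Song \cite{GS}, using harmonic extension matrices and Teplyaev's estimate for
currents \cite[Appendix]{Tep00}. On those routes the Poisson equation is a
separate step. We use none of these results, and the relative position of $y$
and $\yb$ plays no role. All that we quote is the basic construction of the
energy.

The two devices that we combine are old. Testing an equation with a truncation
of its solution goes back at least to Stampacchia \cite{Sta65}, and the bound on
the energy of a truncation by its height is basic to elliptic theory with $L^1$
data \cite{BBGGPV}. Teplyaev's computation of the current across a level set is
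a network relative of that bound. Piecewise harmonic test functions are the
usual means of bounding $R$ from below; see \cite[Section 4.2]{Kig01} and
\cite[Section 1.6]{Str06}.

\section{Background}\label{sec:background}

The facts stated without proof in this section are from
\cite[Sections 1.3 and 3.1--3.3]{Kig01}. Functions are real valued, except for
kernels, whose real and imaginary parts are handled separately.

\subsection*{Nested and PCF fractals: energy and harmonic functions}
Let $K=\bigcup_{i=1}^NF_i(K)$ be a connected self-similar set. For a word
$\omega=\omega_1\dots\omega_m$ put
$F_\omega=F_{\omega_1}\circ\dots\circ F_{\omega_m}$. An \emph{address} of $x$ is
an infinite word all of whose prefixes $\omega$ satisfy $x\in F_\omega(K)$. Let
$\mathcal C$ be the set of addresses of points that lie in two different sets
$F_i(K)$. One calls $K$ \emph{post-critically finite} (PCF) if only finitely
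many words arise by deleting a nonempty prefix from a word in $\mathcal C$. In
that case $\mathcal C$ is finite, and the words so obtained are addresses of the
points of a finite set $V_0$, the boundary of $K$.

A regular self-similar Dirichlet form is specified by conductances $c_{pq}\ge0$
and weights $0<r_i<1$. With $r_\omega=r_{\omega_1}\cdots r_{\omega_m}$, it is
the limit $\E=\lim_m\E_m$ of the compatible graph energies
\[
  \E_m(u,v)=\sum_{|\omega|=m}\frac1{r_\omega}\sum_{\{p,q\}\subset V_0}c_{pq}
  \bigl(u(F_\omega p)-u(F_\omega q)\bigr)
  \bigl(v(F_\omega p)-v(F_\omega q)\bigr).
\]
We abbreviate $\E(u,u)$ to $\E(u)$. The domain $\dom\E$ consists of the
continuous $u$ for which the nondecreasing sequence $\E_m(u)$ is bounded. Nested
fractals are PCF and carry such a form \cite{Lin90}. There is a constant
$D<\infty$, the resistance diameter of $K$, which is least with the property
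\begin{equation}\label{eq:D}
  (\osc_Ku)^2\le D\,\E(u)\qquad(u\in\dom\E),
\end{equation}
where $\osc$ means maximum minus minimum. Every function on $V_0$ has a
\emph{harmonic} extension $h\in\dom\E$. It attains its maximum and minimum on
$V_0$, and
\begin{equation}\label{eq:orth}
  \E(u,h)=\E_0(u,h)\qquad(u\in\dom\E).
\end{equation}
The dimension $d$ solves $\sum_ir_i^d=1$, and $\mu$ is the self-similar
probability measure with weights $r_i^d$.

\subsection*{Blow-ups, resistance metric, Laplacian}
An infinite word $w$ determines the blow-up
$X=\bigcup_mF_{w_1}^{-1}\cdots F_{w_m}^{-1}(K)$ of \cite{Str98}. Its
\emph{cells} are the sets $Q=F_Q(K)$, with boundary $\partial Q=F_Q(V_0)$ and
scale $r_Q$, where
\[
  F_Q=F_{w_1}^{-1}\circ\dots\circ F_{w_m}^{-1}\circ F_\omega,\qquad
  r_Q=r_{w_1}^{-1}\cdots r_{w_m}^{-1}r_\omega .
\]
For $X=K$ we use the same notation with $m=0$. Two cells, neither containing the
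other, meet only in common boundary points. The measure and energy are carried
over to $X$ by
\[
  \mu(Q)=r_Q^d,\qquad \E_Q(u,v)=r_Q^{-1}\E(u\circ F_Q,v\circ F_Q),\qquad
  \E_X(u)=\sup_Q\E_Q(u).
\]
We write $u\in\dom\E_Q$ if $u\circ F_Q\in\dom\E$. The \emph{resistance}
$R(x,y)$ is the least constant such that
\begin{equation}\label{eq:R}
  |u(x)-u(y)|^2\le R(x,y)\,\E_X(u)
\end{equation}
for all $u$ of finite energy; it is a metric on $X$. Applying \eqref{eq:D} to
$u\circ F_Q$ shows that
\begin{equation}\label{eq:diam}
  \diam Q\le D\,r_Q .
\end{equation}

A function $f\in\dom\E_Q$ has \emph{continuous Laplacian on $Q$} if there is a
continuous function $\Delta f$ on $Q$ with
\begin{equation}\label{eq:lap}
  \E_Q(f,\varphi)=-\int_Q\varphi\,\Delta f\,d\mu
  \qquad(\varphi\in\dom\E_Q,\ \varphi|_{\partial Q}=0).
\end{equation}
By ``away from $x$'' we mean on every cell not containing $x$. A function that
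is smooth on $X\setminus\{x\}$ has this property, as one sees by extending
$\varphi$ by zero. No boundary condition is involved, so the Neumann and
Dirichlet cases are both covered.

\subsection*{Notation for estimates}
The relation $A\lesssim B$ means that $A$ is at most a constant times $B$, and
$A\sim B$ means that this holds in both directions. The constants may depend on
$K$, on $\E$ and on the constants in the hypotheses, but never on points or
scales. The Laplacian in the second variable is denoted by $\Delta_2$.

\subsection*{Cells of a given size}
For $s>0$, with $s<1$ if $X=K$, let $\Lambda_s$ be the family of maximal cells
with $r_Q\le s$. These cells cover $X$, and $s\min_ir_i<r_Q\le s$ for each of
them. By the formula for $\E_m$, if a function $u$ on $X$ belongs to $\dom\E_Q$
for every $Q\in\Lambda_s$, then its energy is
$\E_X(u)=\sum_{Q\in\Lambda_s}\E_Q(u)$. We record three standard observations
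about a cell $Q\in\Lambda_s$.

First, \emph{$Q$ meets a bounded number of members of $\Lambda_s$}
(cf.\ \cite[Section 4.2]{Kig01}). Indeed, if a point of $K$ has several
addresses, then deleting their longest common prefix leaves distinct words of
$\mathcal C$. Hence each point of $\partial Q$ lies in at most $\#\mathcal C$
members of $\Lambda_s$. On a blow-up the same count applies, since any finitely
many cells lie in a single copy of $K$.

Second, if $h$ is harmonic on $Q$, meaning that $h\circ F_Q$ is harmonic, then
\eqref{eq:orth} and the formula for $\E_0$ give
\begin{equation}\label{eq:harm}
  |\E_Q(u,h)|\lesssim s^{-1}(\osc_{\partial Q}u)(\osc_{\partial Q}h)
  \qquad(u\in\dom\E_Q).
\end{equation}

Third, if $\phi\colon\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz,
then
\[
  (\phi(a)-\phi(b))^2\le(a-b)(\phi(a)-\phi(b))\le(a-b)^2.
\]
Using this in each term of $\E_m$, we see that $u\in\dom\E_Q$ implies
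$\phi\circ u\in\dom\E_Q$ and
\begin{equation}\label{eq:trunc}
  \E_Q(\phi\circ u)\le\E_Q(u,\phi\circ u).
\end{equation}

\section{Calder\'on-Zygmund Operators on Fractals}\label{sec:CZ}

Throughout this section $X$ is as in Theorem~\ref{thm:main}. We follow the
terminology of \cite[Definition 3.1]{IR}, which comes from
\cite[Section I.6.5]{Ste93}.

\begin{defn}\label{def:CZ}
A bounded operator on $L^2(\mu)$ of the form \eqref{eq:rep} is a
\emph{Calder\'on-Zygmund operator} if $|k(x,y)|\lesssim R(x,y)^{-d}$ and there
are a Dini modulus of continuity $\eta$ and a number $c>1$ for which
\begin{equation}\label{eq:CZ}
  |k(x,y)-k(x,\yb)|\lesssim
  \eta\left(\frac{R(y,\yb)}{R(x,\yb)}\right)R(x,y)^{-d}
\end{equation}
whenever $x\ne y$ and $R(x,y)\ge cR(y,\yb)$.
\end{defn}

Every requirement here except \eqref{eq:CZ} is a hypothesis of
Theorem~\ref{thm:main}, so that theorem follows from the next one.

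\begin{thm}\label{thm:kernel}
Assume that each $k(x,\cdot)$ has a continuous Laplacian away from $x$ and that
\eqref{eq:hyp} holds. Then, for all $x\in X$ and $y,\yb\in X\setminus\{x\}$,
\begin{equation}\label{eq:lip}
  |k(x,y)-k(x,\yb)|\lesssim\frac{R(y,\yb)}{\min\{R(x,y),R(x,\yb)\}^{d+1}}.
\end{equation}
In particular, \eqref{eq:CZ} holds with $\eta(t)=t$ for each fixed $c>1$.
\end{thm}

The following lemma takes the place of the mean value theorem. The two cells in
it may be equal, adjacent or disjoint.

\begin{lem}\label{lem:main}
Let $C,C'\in\Lambda_s$. Let $f\colon C\cup C'\to\mathbb R$ have continuous
Laplacian on each of the two cells, with $|f|\le M$ and $|\Delta f|\le L$. Then
\[
  |f(y)-f(\yb)|\lesssim\bigl(Ms^{-1}+Ls^d\bigr)R(y,\yb)
  \qquad(y\in C,\ \yb\in C').
\]
\end{lem}

\begin{proof}
We may assume that $\delta=f(y)-f(\yb)$ is positive. Note that $\delta\le2M$.
Set
\[
  v=\min\bigl\{\max\{f-f(\yb),0\},\delta\bigr\}\quad\text{on }C\cup C'.
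\]
Put $v=0$ at all boundary points of cells of $\Lambda_s$ that lie outside
$C\cup C'$, and extend $v$ harmonically into each of the remaining cells of
$\Lambda_s$. Then $0\le v\le\delta$, $v(y)=\delta$ and $v(\yb)=0$. Moreover $v$
vanishes on every cell of $\Lambda_s$ except the boundedly many that meet
$C\cup C'$.

If $Q\in\Lambda_s\setminus\{C,C'\}$, then \eqref{eq:harm} gives
$\E_Q(v)\lesssim\delta^2s^{-1}\le2\delta Ms^{-1}$. If $Q\in\{C,C'\}$, let $h$ be
harmonic on $Q$ and equal to $v$ on $\partial Q$. Then $0\le h\le\delta$, so
$|v-h|\le\delta$. By \eqref{eq:trunc}, \eqref{eq:lap} and \eqref{eq:harm}, in
that order,
\[
  \E_Q(v)\le\E_Q(f,v)=\E_Q(f,h)-\int_Q(v-h)\,\Delta f\,d\mu
  \lesssim\delta\bigl(Ms^{-1}+Ls^d\bigr).
\]
Summing over the cells that meet $C\cup C'$ and using \eqref{eq:R}, we obtain
\[
  \delta^2\le R(y,\yb)\,\E_X(v)\lesssim
  \delta\bigl(Ms^{-1}+Ls^d\bigr)R(y,\yb).
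\]
Now divide by $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $\rho=\min\{R(x,y),R(x,\yb)\}$ and $s=\rho/(2D)$; if $X=K$ then
$s\le\frac12$. Choose $C,C'\in\Lambda_s$ with $y\in C$ and $\yb\in C'$. By
\eqref{eq:diam}, every $z\in C\cup C'$ satisfies $R(x,z)\ge\rho/2$. The lemma
therefore applies to the real and imaginary parts of $k(x,\cdot)$, with
$M\lesssim\rho^{-d}$ and $L\lesssim\rho^{-2d-1}$. Since
$Ms^{-1}+Ls^d\lesssim\rho^{-d-1}$, this proves \eqref{eq:lip}. Finally, if
$R(x,y)\ge cR(y,\yb)$ with $c>1$, then $R(x,\yb)\sim R(x,y)$ by the triangle
inequality, and \eqref{eq:lip} becomes \eqref{eq:CZ} with $\eta(t)=t$.
\end{proof}

\begin{rem}
Stein states his conditions with volumes of balls in place of $R(x,y)^d$. The
two versions agree because of the well-known estimate $\mu(B(y,t))\sim t^d$ for
$0<t<\diam X$, which the same construction recovers. Let $y\in C\in\Lambda_s$,
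put $v=1$ on $C$, and extend $v$ as in the lemma. Then $\E_X(v)\le A/s$ for a
constant $A$, so by \eqref{eq:R} the function $v$ has no zero in $B(y,s/A)$.
This ball is thus covered by the cells of $\Lambda_s$ meeting $C$, and has
measure $\lesssim s^d$. Conversely, $B(y,2Ds)$ contains $C$, and
$\mu(C)\sim s^d$. By \cite[Chapter I, Theorem 3]{Ste93} the operator in
Theorem~\ref{thm:main} is then of weak type $(1,1)$ and bounded on $L^p(\mu)$
for $1<p\le2$. Duality gives $2<p<\infty$ when its adjoint satisfies the same
hypotheses.
\end{rem}

\section{Products of Fractals and Blow-ups}\label{sec:products}

Lemma~\ref{lem:main} also yields the Calder\'on-Zygmund criterion for products
in \cite[Theorem~6.1]{IR}. We give $X^n$ the product measure and the metric
$R_n(x,y)=\max_iR(x_i,y_i)$, which is comparable to the distance used there.
Definition~\ref{def:CZ} is read with $R_n$ and $nd$ in place of $R$ and $d$.

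\begin{thm}
Let $k$ be defined off the diagonal of $X^n\times X^n$, and assume that it has
there a continuous Laplacian $\Delta_{y_i}k$ in each variable $y_i$. If
\[
  |k(x,y)|\lesssim R_n(x,y)^{-nd},\qquad
  |\Delta_{y_i}k(x,y)|\lesssim R_n(x,y)^{-(n+1)d-1}\quad(1\le i\le n),
\]
then, whenever $x\ne y$ and $R_n(x,y)\ge2R_n(y,\yb)$,
\[
  |k(x,y)-k(x,\yb)|\lesssim\frac{R_n(y,\yb)}{R_n(x,\yb)}\,R_n(x,y)^{-nd}.
\]
Hence an $L^2$-bounded operator with kernel $k$ is a Calder\'on-Zygmund
operator.
\end{thm}

\begin{proof}
Let $\rho=R_n(x,y)$ and $s=\rho/(4D)$, and choose $C_i,C_i'\in\Lambda_s$ with
$y_i\in C_i$ and $\yb_i\in C_i'$. Every point of $\prod_i(C_i\cup C_i')$ is
within $\rho/2+\rho/4$ of $y$, and so at distance at least $\rho/4$ from $x$.
Pass from $y$ to $\yb$ by changing one coordinate at a time. At the $i$th step
apply Lemma~\ref{lem:main} in the $i$th variable, with $M\lesssim\rho^{-nd}$ and
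$L\lesssim\rho^{-(n+1)d-1}$. The change in $k$ is
$\lesssim\rho^{-nd-1}R(y_i,\yb_i)$. Sum over $i$ and use $R_n(x,\yb)\sim\rho$.
\end{proof}

\end{document}
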